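\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Blow-up for Semilinear Heat Equations\\ with Arbitrary Positive Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which sources $f$ produce finite-time blow-up for $\partial_tu=\Delta u+f(u)$ under the zero Dirichlet condition, without assuming convexity or monotonicity. If $f$ satisfies the Osgood condition, the answer in bounded domains is given by an explicit critical inradius, which is independent of the dimension. In the whole space, and in domains such as cones and paraboloids, blow-up is equivalent to the convergence of the Osgood integral and of one further integral.
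\end{abstract}

\section{Introduction}
This paper concerns the occurrence of blow-up in the problem
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+f(u),\quad & x\in\Omega,\ t>0,\\
u=0, & x\in\partial\Omega,\ t>0,\\
u(0)=u_0 & \mbox{in }\Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\R^N$ is a possibly unbounded domain and $N\ge1$. Our standing assumptions are the following.
\begin{itemize}
\item[(F)] $f$ is locally Lipschitz in $[0,\infty)$, $f(0)=0$, and $f>0$ in $(0,\infty)$.
\item[($\Omega$1)] For some $\delta_0>0$, each point of $\partial\Omega$ lies on the boundary of an open ball of radius $\delta_0$ disjoint from $\Omega$.
\item[($\Omega$2)] There is $x_*\in\Omega$ such that for each $r>0$ one can find $\delta,C>0$ with this property: if $B(y,r)\subset\Omega$, then $y$ is joined to $x_*$ by a curve of length at most $C(1+|y|)$ whose $\delta$-neighborhood lies in $\Omega$.
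\end{itemize}
The last two conditions hold for $\R^N$, for convex domains, and for $C^2$ domains with compact boundary.

We write $B(y,r)$ for an open ball, with $B(0,\infty)=\R^N$. The inradius $\rho(\omega)$ of an open set $\omega$ is the supremum of the radii of the balls contained in it. Let $X$ be the set of nonnegative continuous functions on $\overline\Omega$ which vanish on $\partial\Omega$ and at infinity. For $u_0\in X$, problem (P) has a unique maximal solution $u\in C([0,T);X)$, classical in $\Omega\times(0,T)$. If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T$, and we say that $u$ \emph{blows up}. We set
$$
F(s):=\int_0^sf(v)\,dv,\qquad \tau(a,b):=\int_a^b\frac{ds}{f(s)}.
$$

\subsection{Background}
Whether a given equation has any solution that blows up is the first question of blow-up theory; see \cite{GV,QS}. Comparison with the ordinary differential equation shows that the Osgood condition
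\begin{equation}
\tag{O}
\tau(1,\infty)<\infty
\end{equation}
is necessary. The following is known about the converse.
\begin{itemize}
\item[(i)] If $f$ is convex, then (O) is sufficient, by the eigenfunction method of Kaplan \cite{K}. The concavity method of Levine \cite{L} applies if $sf(s)\ge(2+\varepsilon)F(s)$.
\item[(ii)] In general (O) is not sufficient. Fila, Ninomiya and V\'azquez \cite{FNV} constructed a positive $f$ satisfying (O) for which all solutions in bounded domains are global and bounded. See also \cite{FN} and \cite[Section~19.3]{QS}.
\item[(iii)] Bud\'a\v{c} and Fila \cite{BF} asked how strong this stabilizing effect can be. On an interval they proved that (O) implies the existence of either an unbounded sequence of steady states or an unbounded solution. This alternative does not distinguish blow-up from growth in infinite time.
\end{itemize}
To our knowledge, the sources for which blow-up occurs have not been characterized, even on an interval.

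\subsection{The main result}
Our criterion involves two quantities attached to $f$ and one attached to $\Omega$. The first is the time map
$$
L(M):=\int_0^M\frac{ds}{\sqrt{2(F(M)-F(s))}},\qquad L_*:=\limsup_{M\to\infty}L(M)\in[0,\infty].
$$
Here $L(M)$ is the half-width of the one-dimensional steady state of height $M$. Next, under (O) and for large $c$, we put
$$
M_c:=\min\{M>0:\ 2F(M)=c^2M^2\},\qquad \Lambda_m(c):=\sup_{m\le M\le M_c}L(M).
$$
The level $M_c$ is the height at which fronts attain a speed of order $c$. Finally, let
$$
D(r):=\inf\{|y|+r:\ B(y,r)\subset\Omega\},\qquad\inf\emptyset:=\infty.
$$
For $\theta>0$ we consider the condition
\begin{equation}
\tag{C$_\theta$}
\int^\infty\frac{D(\theta\Lambda_m(c))}{c^2}\,dc<\infty\quad\mbox{for some }m>0.
\end{equation}

\begin{theorem}\label{T1}
Assume {\rm(F)}, {\rm($\Omega$1)} and {\rm($\Omega$2)}.
\begin{itemize}
\item[\rm(i)] If some solution of {\rm(P)} blows up, then {\rm(O)} holds, and {\rm(C$_\theta$)} holds for every $\theta<1$.
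\item[\rm(ii)] Suppose that {\rm(O)} holds and that {\rm(C$_\theta$)} holds for some $\theta>1$. Then, for each $\varphi\in X\setminus\{0\}$, the solution with $u_0=\lambda\varphi$ blows up for all large $\lambda$.
\end{itemize}
\end{theorem}

For bounded domains, slabs and cylinders this gives a critical inradius.

\begin{corollary}\label{C1}
Assume in addition {\rm(O)} and $\rho(\Omega)<\infty$.
\begin{itemize}
\item[\rm(i)] If $\rho(\Omega)>L_*$, then the conclusion of Theorem~{\rm\ref{T1}\,(ii)} holds.
\item[\rm(ii)] If $\rho(\Omega)<L_*$, then every solution is global and bounded.
\item[\rm(iii)] If $\Omega$ is bounded and $\rho(\Omega)=L_*$, then there are $f_\pm$ satisfying {\rm(F)}, with $f_\pm(s)/f(s)\to1$ as $s\to\infty$, such that blow-up occurs for $f_+$, while every solution is global and bounded for $f_-$.
\end{itemize}
\end{corollary}

We do not decide the case $\rho(\Omega)=L_*$ for an individual $f$. Assertion (iii) shows that no condition invariant under asymptotic equivalence of sources can do so. In domains which open up at a polynomial rate, no case is left undecided.

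\begin{corollary}\label{C2}
Suppose that $D$ is finite and $D(2r)\le CD(r)$ for $r\ge1$. Then some solution of {\rm(P)} blows up if and only if {\rm(O)} and {\rm(C$_1$)} hold. In particular, if $\Omega=\R^N$, or more generally if $\Omega$ contains an infinite open cone, then blow-up occurs if and only if
$$
\int_1^\infty\frac{ds}{f(s)}<\infty\qquad\mbox{and}\qquad\int^\infty\frac{\Lambda_1(c)}{c^2}\,dc<\infty.
$$
\end{corollary}

We also show that, under (O), every unbounded solution on an interval of half-length different from $L_*$ blows up in finite time (Theorem~\ref{T42}). Except for one length, this resolves the ambiguity in the alternative of \cite{BF}.

If $f$ is nondecreasing and satisfies (O), then $L(M)\le\sqrt2M/\sqrt{F(M)}\to0$, so blow-up occurs in every domain. The following family shows that in general the thresholds are all different.

\begin{example}\label{Ex}
Let $p>3$, $q>0$ and
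$$
f(s)=\min\left\{s^2,\ s^p\,{\rm dist}(s,\mathbb Z)+e^{-s^q}\right\}.
$$
Then {\rm(O)} holds if and only if $q<p-1$. Moreover:
\begin{itemize}
\item[\rm(1)] in $\R^N$, blow-up occurs if and only if $q<(p+1)/2$;
\item[\rm(2)] in $\{(x',x_N):x_N>|x'|^{1/\alpha}\}$, where $N\ge2$ and $0<\alpha\le1$, blow-up occurs if and only if $q<(p+\alpha)/2$;
\item[\rm(3)] if $\rho(\Omega)<\infty$, blow-up occurs for $q<p/2$ and does not occur for $q>p/2$. For $q=p/2$ it occurs if $\rho(\Omega)>1$ and does not occur if $\rho(\Omega)<1$.
\end{itemize}
\end{example}

Both directions of Theorem~\ref{T1} rest on Lemma~\ref{L22}. It compares the width of an arbitrary decreasing profile with that of a steady state, with an error controlled by the one-sided minimal function of $f$. The reciprocal of that function is integrable whenever $1/f$ is. We obtain a bounded functional which grows at a definite rate along suitable solutions, and this replaces Jensen's inequality in Kaplan's argument.

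The minimal function is due to Cruz-Uribe, Neugebauer and Olesen \cite{CNO}, and the use of large stationary barriers to prevent blow-up goes back to \cite{FNV}. A time-map condition plays a related role for elliptic large solutions with oscillating absorption \cite{DDGR}. Finiteness of the inradius is known to govern boundedness for an equation with gradient damping \cite{SW}.

Section~\ref{S2} contains the one-dimensional lemmas. Necessary conditions are derived in Section~\ref{S3} and sufficient conditions in Section~\ref{S4}. Section~\ref{S5} combines them and verifies the corollaries and the example.

\section{Preliminaries}\label{S2}
The barriers used below are Lipschitz and piecewise $C^2$ in $x$. Where two pieces meet, either the gradient is continuous, or the corner is concave for a supersolution and convex for a subsolution. The differential inequalities therefore hold weakly, and the comparison principle applies.

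Set $A:=\sup_{0<s\le2}f(s)/s$. The Cauchy--Schwarz inequality gives $F(s)\ge(s/2)^2/\tau(s/2,s)$, so (O) implies $F(s)/s^2\to\infty$. Hence, under (O), $M_c$ is well defined for $c\ge A+1$. It exceeds $2$, increases strictly to $\infty$ with $c$, and satisfies
\begin{equation}\label{e21}
2F(s)\le c^2s^2,\qquad 2(F(M_c)-F(s))\ge c^2(M_c^2-s^2),\qquad 0\le s\le M_c.
\end{equation}
Since $D$ and $\Lambda_m$ are nondecreasing, the integral in (C$_\theta$) converges if and only if
\begin{equation}\label{e22}
\sum_{j\ {\rm large}}2^{-j}D(\theta\Lambda_m(2^j))<\infty.
\end{equation}

For $s\ge a>0$ we define the minimal function
$$
g_a(s):=\min_{a\le v\le s}\int_0^1f(v+\xi(s-v))\,d\xi.
$$
It is continuous and positive, and
\begin{equation}\label{e23}
F(s)-F(v)\ge g_a(s)(s-v),\qquad a\le v\le s.
\end{equation}
The next estimate is an unweighted case of the strong-type inequalities in \cite{CNO}. We include a short proof based on the rising sun argument of F.~Riesz.

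\begin{lemma}\label{L21}
If $0<a<b<\infty$, then $\displaystyle\int_a^b\frac{ds}{g_a(s)}\le2\tau(a,b)$.
\end{lemma}
\begin{proof}
For $\mu>0$ let $E_\mu:=\{s\in(a,b):g_a(s)<\mu\}$ and $\phi(s):=F(s)-\mu s$. A point $s\in(a,b)$ belongs to $E_\mu$ exactly when $\phi(s)<\max_{[a,s]}\phi$. On a component $(\alpha,\beta)$ of $E_\mu$ this running maximum is constant and equal to $\phi(\alpha)$. Thus $\phi(\beta)\le\phi(\alpha)$, and summation over the components gives
$$
\int_{E_\mu}f\,ds\le\mu|E_\mu|.
$$
Multiplying by $\mu^{-3}$ and integrating over $\mu>0$, we get $\int_a^bfg_a^{-2}\,ds\le2\int_a^bg_a^{-1}\,ds$. Therefore
$$
\left(\int_a^b\frac{ds}{g_a}\right)^2\le\tau(a,b)\int_a^b\frac{f}{g_a^2}\,ds\le2\tau(a,b)\int_a^b\frac{ds}{g_a},
$$
which proves the lemma.
\end{proof}

For $s\ge a>0$ and $P\ge0$ let
$$
\ell_a(s,P):=\int_a^s\frac{dv}{\sqrt{P^2+2(F(s)-F(v))}}.
$$
This function is continuous, and it is $C^1$ where $P>0$. For $M>a$ we have
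\begin{equation}\label{e24}
\ell_a(M,P)\le L(M)\le\ell_a(M,0)+\frac{a}{\sqrt{2(F(M)-F(a))}}.
\end{equation}

\begin{lemma}\label{L22}
Let $U\in C^2([x_0,x_1])$ satisfy $U'<0$ in $(x_0,x_1)$ and $U(x_1)=a>0$. Then there is a function $k$ with $0\le k\le1/g_a(U)$ such that
$$
x_1-x_0=\ell_a\big(U(x_0),|U'(x_0)|\big)+\int_{x_0}^{x_1}k\,\big(U''+f(U)\big)\,dx.
$$
\end{lemma}
\begin{proof}
For $P>0$ put $J(s,P):=\int_a^s[P^2+2(F(s)-F(v))]^{-3/2}\,dv$. Then
$$
\partial_s\ell_a=\frac1P-f(s)J,\qquad\partial_P\ell_a=-PJ.
$$
With $P=-U'$ and $k:=PJ(U,P)$, it follows that
\begin{equation}\label{e25}
\frac{d}{dx}\ell_a(U,-U')=-1+k\,\big(U''+f(U)\big)\quad\mbox{in }(x_0,x_1).
\end{equation}
By \eqref{e23},
$$
0\le k\le\int_0^\infty\frac{P\,dw}{(P^2+2g_a(U)w)^{3/2}}=\frac1{g_a(U)}.
$$
We integrate \eqref{e25} and use $\ell_a(a,\cdot)=0$.
\end{proof}

\begin{lemma}\label{L23}
Assume {\rm(O)}. Let $c\ge A+1$ and $0\le\kappa\le c/2$, and let $V=V_{c,\kappa}$ solve
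$$
V''+\kappa V'+f(V)=0,\qquad V(0)=M_c,\quad V'(0)=0.
$$
Then $V$ has a first zero $h\in(0,4/c]$, and
\begin{equation}\label{e26}
-V'(x)\ge ce^{-\kappa x}\sqrt{M_c^2-V(x)^2}>0,\qquad0<x\le h.
\end{equation}
\end{lemma}
\begin{proof}
As long as $V>0$ we have $(e^{\kappa x}V')'<0$, so $V'<0$ for $x>0$ and
$$
\big(e^{2\kappa x}(V')^2\big)'=-2e^{2\kappa x}f(V)V'\ge-2f(V)V'.
$$
Integration and \eqref{e21} give \eqref{e26}. Consequently $\int_0^xe^{-c\xi/2}\,d\xi\le\pi/(2c)$ as long as $V>0$. This inequality fails at $x=4/c$, since $2(1-e^{-2})>\pi/2$.
\end{proof}

We extend $V_{c,\kappa}$ by $M_c$ for $x\le0$ and by $0$ for $x\ge h$.

\section{Necessary Conditions for Blow-up}\label{S3}
We prove two facts. A solution cannot reach the height $M$ unless it has spread over a region containing a ball of radius almost $L(M)$. Also, while it stays below $M_c$, it spreads with speed at most $8c$. Put $K:=(N-1)/\delta_0$.

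\begin{lemma}\label{L31}
Let $u$ solve {\rm(P)}, and let $0<t_1<T$ and $0<R\le\infty$. Suppose that $u\le1$ in $(\Omega\setminus B(0,R))\times[0,t_1]$. If $\max\{1,\|u_0\|_\infty\}\le a<M\le\|u(t_1)\|_\infty$, then
\begin{equation}\label{e31}
\rho(\Omega\cap B(0,R))\ge\ell_a(M,0)-2K\tau(a,M).
\end{equation}
If {\rm(O)} holds, then for each $\varepsilon>0$ there is $m>0$, independent of $t_1$ and $R$, such that
\begin{equation}\label{e32}
\rho(\Omega\cap B(0,R))\ge L(M)-\varepsilon\quad\mbox{whenever}\quad m\le M\le\|u(t_1)\|_\infty.
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega:=\Omega\cap B(0,R)$. Decreasing $t_1$, we may assume that it is the first time at which $\|u\|_\infty=M$. Then $u(x_1,t_1)=M$ for some $x_1\in\omega$. Let $U$ solve
$$
U''-KU'+f(U)=0,\qquad U(0)=M,\quad U'(0)=0.
$$
While it is positive, $U$ is concave and $U'<0$ for $x>0$. Hence $U(h)=a$ for some $h>0$. By Lemmas~\ref{L22} and~\ref{L21},
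$$
h\ge\ell_a(M,0)-K\int_0^h\frac{|U'|}{g_a(U)}\,dx\ge\ell_a(M,0)-2K\tau(a,M).
$$

Suppose that $\rho(\omega)<h$. At a point of $\partial\omega$ nearest to $x_1$ there is an exterior ball $B(y,\delta_0)$ for $\omega$, and $|x_1-y|<h+\delta_0$. In $\omega\cap B(y,h+\delta_0)$, the function $w(x):=U(h+\delta_0-|x-y|)$ satisfies $w\ge a$ and
$$
\Delta w+f(w)=\left(K-\frac{N-1}{|x-y|}\right)U'\le0.
$$
For $t\le t_1$ we have $u\le a$ on $\partial\omega$, and $u\le M=w$ where $|x-y|=h+\delta_0$. Also $u_0\le a$. Comparison yields $u(x_1,t_1)\le w(x_1)<M$, a contradiction. This proves \eqref{e31}.

For \eqref{e32}, fix $a\ge\max\{1,\|u_0\|_\infty\}$ with $2K\tau(a,\infty)\le\varepsilon/2$. Then choose $m>a$ so that the last term in \eqref{e24} is at most $\varepsilon/2$ for $M\ge m$.
\end{proof}

\begin{corollary}\label{C31}
If {\rm(O)} holds and $\rho(\Omega)<L_*$, then every solution of {\rm(P)} is global and bounded.
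\end{corollary}
\begin{proof}
Choose $\varepsilon>0$ with $\rho(\Omega)+\varepsilon<L_*$, take $m$ as in Lemma~\ref{L31}, and pick $M\ge m$ with $L(M)>\rho(\Omega)+\varepsilon$. By \eqref{e32} with $R=\infty$, the solution never reaches $M$.
\end{proof}

\begin{lemma}\label{L32}
Assume {\rm(O)} and let $u$ blow up at time $T$. Fix $j_0$ with $2^{j_0}\ge A+1$ and $M_{2^{j_0}}>\|u_0\|_\infty$. For $j\ge j_0$ let $t_j$ be the first time at which $\|u\|_\infty=M_{2^j}$, and set $t_{j_0-1}:=0$. Then there is $R_*>0$ such that $u(x,t)\le1$ whenever $t\le t_j$ and
$$
|x|\ge R_j:=R_*+8\sum_{i=j_0}^j2^i(t_i-t_{i-1}).
$$
\end{lemma}
\begin{proof}
We construct a front by prescribing its slope as a function of its height, as in \cite{HR}. For $c\ge A+1$ and $1\le s\le M_c$ put
$$
P_c(s):=\frac12+4c(s-1)-\frac1c\int_2^{\max\{s,2\}}\frac{f(v)}v\,dv.
$$
If $2\le s\le M_c$, integration by parts and \eqref{e21} give
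$$
\int_2^s\frac{f(v)}v\,dv\le\frac{F(s)}s+\int_2^s\frac{F(v)}{v^2}\,dv\le c^2s.
$$
Hence $P_c(s)\ge cs$ and $P_c'+f/P_c\le4c$ for $s>2$. On $[1,2]$ we have $P_c\ge1/2$ and $f\le2A$. Altogether,
\begin{equation}\label{e33}
P_c'+\frac f{P_c}\le8c\quad\mbox{in }[1,M_c]\setminus\{2\}.
\end{equation}

Let $b_c:=\int_1^{M_c}ds/P_c(s)$ and $\zeta(t):=e^{A(t-T)}/2$. Define $W_c(\xi,t)$ for $t\le T$ by
$$
\begin{array}{ll}
W_c=M_c & \mbox{for }\xi\le-b_c,\\
\partial_\xi W_c=-P_c(W_c),\quad W_c(0,t)=1\qquad & \mbox{for }-b_c\le\xi\le0,\\
W_c=\zeta(t)+(1-\zeta(t))e^{-\xi} & \mbox{for }\xi\ge0.
\end{array}
$$
Since $P_c$ and $M_c$ are nondecreasing in $c$, so is $W_c$. Consider the expression
$$
\partial_tW_c-8c\,\partial_\xi W_c-\partial_\xi^2W_c-f(W_c).
$$
For $-b_c<\xi<0$ it equals $P_c(8c-P_c'-f/P_c)$, which is nonnegative by \eqref{e33}. For $\xi>0$, since $f(W_c)\le AW_c$, it is at least $e^{-\xi}[(8c-1)(1-\zeta)-A]\ge0$. At $\xi=0$ the slope passes from $-1/2$ to $-(1-\zeta)\le-1/2$, so the corner is concave.

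Let $R(t)$ be continuous, with $R(0)=R_*$ and $R'=8\cdot2^j$ in $(t_{j-1},t_j)$. For a unit vector $\nu$ set $w_j(x,t):=W_{2^j}(\nu\cdot x-R(t),t)$. Since $u_0\le\zeta(0)$ outside a bounded set, we can choose $R_*$, independently of $\nu$, so that $u_0\le w_{j_0}(\cdot,0)$.

For $t_{j-1}\le t\le t_j$, the function $w_j$ is a supersolution in the region $\{w_j<M_{2^j}\}$, and $u\le M_{2^j}=w_j$ outside this region. Moreover $u<w_j$ on $\partial\Omega$ and near infinity. As $w_{j-1}\le w_j$, comparison and induction give $u\le w_j$ on $[t_{j-1},t_j]$ for every $j\ge j_0$. Taking $\nu=x/|x|$, we find $u(x,t)\le1$ for $|x|\ge R(t)$.
\end{proof}

\begin{theorem}\label{T31}
If a solution of {\rm(P)} blows up, then {\rm(O)} holds, and {\rm(C$_\theta$)} holds for all $\theta\in(0,1)$.
\end{theorem}
\begin{proof}
Condition (O) follows by comparison with spatially constant solutions. If $L_*=0$, choose $m$ with $\sup_{M\ge m}L(M)<\rho(\Omega)$. Then $D(\theta\Lambda_m(c))$ is bounded and (C$_\theta$) holds.

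Suppose that $L_*>0$. Fix $0<\varepsilon<(1-\theta)L_*$ and take $m$ from Lemma~\ref{L31}. Since $\lim_{c\to\infty}\Lambda_m(c)\ge L_*$, Lemma~\ref{L32} and \eqref{e32} give
$$
\theta\Lambda_m(2^j)<\Lambda_m(2^j)-\varepsilon\le\rho(\Omega\cap B(0,R_j))
$$
for large $j$. Thus $D(\theta\Lambda_m(2^j))\le R_j$ for such $j$. Finally,
$$
\sum_{j\ge j_0}2^{-j}R_j=2^{1-j_0}R_*+16\sum_{i\ge j_0}(t_i-t_{i-1})\le2^{1-j_0}R_*+16T,
$$
and \eqref{e22} follows.
\end{proof}

\section{Sufficient Conditions for Blow-up}\label{S4}
In this section $u$ is a solution of (P) with existence time $T$. We alternate two steps: raising the solution near the center of a ball, and spreading the new level over the next ball.

\subsection{Sufficiency: growth in a ball}
In a ball wider than the steady states, the passage from one level to another takes at most a constant times the time needed by the ordinary differential equation.

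\begin{lemma}\label{L41}
Let $0<a<b<\infty$, $0<\sigma<R$ and
$$
0<\gamma\le R-\sigma-\sup_{a\le M\le b}L(M)-\frac{2(N-1)}\sigma\tau(a,b).
$$
Set $S:=2R\tau(a,b)/\gamma$. Suppose that $\overline{B(y,R)}\subset\Omega$, $t_0+S<T$, and $u\ge a$ in $\overline{B(y,R)}\times[t_0,t_0+S]$. Then $u(\cdot,t_0+S)\ge b$ in $B(y,\sigma)$.
\end{lemma}
\begin{proof}
We may take $y=0$ and $t_0=0$. Let $v$ solve $\partial_tv=\Delta v+f(v)$ in $B(0,R)$, with $v=a$ on the parabolic boundary. Then $a\le v\le u$, so $v$ exists up to time $S$. It is radial, and of class $C^{2,1}$ up to the boundary for $t>0$. Comparison with its time translates gives $\partial_tv\ge0$. Comparison with its reflections in the planes $\{x_1=r\}$ and Hopf's lemma give $\partial_rv<0$ for $0<r<R$ and $t>0$. It therefore suffices to show that $v(\sigma,S)\ge b$.

Suppose otherwise. Then $a\le v<b$ in $[\sigma,R]\times[0,S]$. In this set, for $t>0$,
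$$
0\le\partial_r^2v+f(v)\le\partial_tv+\frac{N-1}\sigma|\partial_rv|.
$$
Applying Lemma~\ref{L22} to $v(\cdot,t)$ on $[\sigma,R]$ and using \eqref{e24}, we obtain
$$
R-\sigma\le L(v(\sigma,t))+\int_\sigma^R\frac{\partial_tv}{g_a(v)}\,dr+\frac{N-1}\sigma\int_a^b\frac{ds}{g_a(s)}.
$$
By Lemma~\ref{L21}, the functional
$$
Y(t):=\int_\sigma^R\int_a^{v(r,t)}\frac{ds}{g_a(s)}\,dr
$$
thus satisfies $Y'\ge\gamma$ and $0\le Y\le2(R-\sigma)\tau(a,b)$. Hence $\gamma S\le2(R-\sigma)\tau(a,b)$, contrary to the definition of $S$.
\end{proof}

\subsection{Sufficiency: propagation and iteration}
To move a level we use compactly supported subsolutions of the type employed by Aronson and Weinberger \cite{AW}.

\begin{lemma}\label{L42}
Assume {\rm(O)}, $c\ge A+1$ and $c\delta\ge4N$. Let $z(t)\in\R^N$ and $r(t)\ge\delta$ be Lipschitz on $[t_0,t_1]\subset[0,T)$, with
$$
|z'|+|r'|\le c/4,\qquad B(z(t),r(t)+\delta)\subset\Omega.
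$$
If $u(\cdot,t_0)\ge M_c$ in $B(z(t_0),r(t_0)+\delta)$, then $u(\cdot,t)\ge M_c$ in $\overline{B(z(t),r(t))}$ for $t_0\le t\le t_1$.
\end{lemma}
\begin{proof}
Let $V=V_{c,c/2}$ and $w(x,t):=V(|x-z(t)|-r(t))$. Since $4/c\le\delta$, Lemma~\ref{L23} shows that $w$ vanishes outside $B(z(t),r(t)+\delta)$. In particular $w\le u$ at $t=t_0$. Where $0<w<M_c$ we have $|x-z(t)|\ge\delta$, and so
$$
\partial_tw-\Delta w-f(w)\le|V'|\left(\frac c4-\frac c2+\frac{N-1}\delta\right)\le0.
$$
The constants $M_c$ and $0$ are subsolutions. The junction at the level $M_c$ is $C^1$, and the corner at the level $0$ is convex. Hence $w\le u$.
\end{proof}

\begin{lemma}\label{L43}
Assume {\rm(O)} and $T=\infty$. Let $c\ge A+1$ and $\tau:=\tau(M_c,M_{2c})$. Let $B(y,r)\subset\Omega$, and let $\delta$ and $\gamma$ satisfy
$$
c\delta\ge4N,\qquad(N-1)\tau\le\delta^2,\qquad0<\gamma\le r-4\delta-\sup_{M_c\le M\le M_{2c}}L(M).
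$$
Suppose that $y'$ is joined to $y$ by a curve of length $d\ge0$ whose $2\delta$-neighborhood lies in $\Omega$. If $u(\cdot,t_0)\ge M_c$ in $B(y',2\delta)$, then $u(\cdot,t_1)\ge M_{2c}$ in $B(y,2\delta)$, where
$$
t_1:=t_0+\frac{4(d+r)}c+\frac{2r\tau}\gamma.
$$
\end{lemma}
\begin{proof}
In Lemma~\ref{L42}, first move a ball of radius $\delta$ along the curve with speed $c/4$. Then increase its radius to $r-\delta$ at the same speed, and afterwards keep it fixed. This gives $u\ge M_c$ in $\overline{B(y,r-\delta)}$ for all $t\ge t_0+4(d+r)/c$. Now apply Lemma~\ref{L41} with $a=M_c$, $b=M_{2c}$, $R=r-\delta$ and $\sigma=2\delta$, on the time interval of length $S$ which ends at $t_1$.
\end{proof}

\begin{theorem}\label{T41}
Assume {\rm(O)}, and {\rm(C$_\theta$)} for some $\theta>1$. Let $\varphi\in X\setminus\{0\}$. Then the solution with $u_0=\lambda\varphi$ blows up for all large $\lambda$.
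\end{theorem}
\begin{proof}
Take $m$ as in (C$_\theta$) and put $\beta:=1-1/\theta$. For large $j$ set
$$
r_j:=\theta\Lambda_m(2^{j+1})\ge L(m),\qquad\tau_j:=\tau(M_{2^j},M_{2^{j+1}}),
$$
and choose $B(y_j,r_j)\subset\Omega$ with $|y_j|+r_j\le D(r_j)+1$. By ($\Omega$2) there are $C>0$ and $0<\delta\le\beta L(m)/8$ such that $y_{j-1}$ and $y_j$ are joined by a curve of length $d_j\le C(1+|y_{j-1}|+|y_j|)$ whose $2\delta$-neighborhood lies in $\Omega$. If $M_{2^j}\ge m$, then
$$
r_j-4\delta-\sup_{M_{2^j}\le M\le M_{2^{j+1}}}L(M)\ge\beta r_j-4\delta\ge\beta r_j/2.
$$
Since $\tau_j\to0$, there is $j_0$ such that the numerical hypotheses of Lemma~\ref{L43} hold for all $j\ge j_0$ with $c=2^j$, $r=r_j$ and $\gamma=\beta r_j/2$.

The function $u$ dominates the solution of the linear Dirichlet heat equation with initial value $\lambda\varphi$. For large $\lambda$ we thus have $u(\cdot,1)\ge M_{2^{j_0}}$ in $B(y_{j_0-1},2\delta)$. If $T=\infty$, then repeated use of Lemma~\ref{L43} shows that $u$ reaches every level $M_{2^j}$ before the time
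$$
1+\sum_{j\ge j_0}\left(\frac{4(d_j+r_j)}{2^j}+\frac{4\tau_j}\beta\right).
$$
This sum is finite by \eqref{e22} and (O), which contradicts $T=\infty$.
\end{proof}

\subsection{A special case: the interval}
In one dimension, intersection comparison with steady states (see \cite{SGKM}) shows that it is enough for the solution to become large at a single point.

\begin{theorem}\label{T42}
Let $\Omega=(-\rho,\rho)$ be a bounded interval. If {\rm(O)} holds and $\rho\ne L_*$, then every global solution of {\rm(P)} is bounded.
\end{theorem}
\begin{proof}
By Corollary~\ref{C31} we may assume $\rho>L_*$. Suppose that $u$ is global and unbounded. After a shift in time, $u$ is of class $C^{2,1}$ in $\overline\Omega\times[0,\infty)$ and positive in $\Omega$, and $\pm u_0'(\pm\rho)<0$. Choose $\eta>0$ such that $\rho-3\eta>L_*$ and $\pm u_0'<0$ for $\rho-2\eta\le\pm x\le\rho$. The reflection argument of \cite{FM}, applied at the points $\rho-\eta\le|x|<\rho$, shows that all maximum points of $u(\cdot,t)$ lie in $I_0:=[-\rho+\eta,\rho-\eta]$.

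Fix $c\ge A+1$ so large that
$$
c\eta\ge8,\qquad M_c\ge2\|u_0\|_\infty,\qquad cM_c>2\|u_0'\|_\infty,\qquad\sup_{M\ge M_c}L(M)\le\rho-3\eta.
$$
Let $t_1$ be the first time at which $\|u\|_\infty=M_c$, and let $u(x_1,t_1)=M_c$. The function $U(x):=V_{c,0}(|x-x_1|)$ is a steady state on its support $I$, a compact subinterval of $\Omega$. The difference $u-U$ is positive at both endpoints of $I$ at all times. At any zero of $u_0-U$ in $I$ we have $U\le M_c/2$, and so $|U'|>|u_0'|$ by \eqref{e26}. Hence $u_0-U$ has exactly one zero on each side of $x_1$. Both are simple, so $u-U$ also has exactly two zeros for small $t>0$.

We use Angenent's theorem \cite{A}. For a solution of $\partial_tw=\partial_x^2w+b(x,t)w$ with bounded $b$ which does not vanish at the endpoints, the number of zeros is finite and nonincreasing for $t>0$, and it drops strictly across any time at which there is a multiple zero. Since $(x_1,t_1)$ is a multiple zero of $u-U$, at most one zero remains for $t>t_1$. Thus $u\ge U$ in $I$ for $t>t_1$, and the strong maximum principle gives $u>U$ in $I$ at time $t_2:=t_1+1$.

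As $\kappa\to0$, $V_{c,\kappa}\to V_{c,0}$ uniformly, and all these functions vanish beyond $4/c\le\eta/2$. Therefore $u(x,t_2)\ge V_{c,\kappa}(|x-x_1|)$ in $\Omega$ for some $\kappa>0$. Set
$$
I(t):=\{x\in I_0:\ |x-x_1|\le\kappa(t-t_2)\}.
$$
The endpoints of $I(t)$ move with speed at most $\kappa$, so $V_{c,\kappa}({\rm dist}(x,I(t)))$ is a subsolution. It follows that $u\ge M_c$ in $I_0\times[t_3,\infty)$ for some $t_3$. By Lemma~\ref{L41} with $R=\rho-\eta$ and $\sigma=\gamma=\eta$, the solution reaches every level before the time $t_3+2\rho\tau(M_c,\infty)/\eta$. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1} and Corollary~\ref{C2}]
The two assertions of Theorem~\ref{T1} are Theorems~\ref{T31} and~\ref{T41}. Under the hypothesis of Corollary~\ref{C2} we have $D(2r)\le CD(r)+C$ for all $r>0$, so (C$_\theta$) does not depend on $\theta$. If $\Omega$ contains an infinite open cone, then $r\le D(r)\le C(1+r)$. The last assertion follows because $\Lambda_m-\Lambda_1$ is bounded for each $m$.
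\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Write $\rho=\rho(\Omega)$. If $\rho>L_*$, choose $\theta>1$ and $m$ with $\theta\sup_{M\ge m}L(M)<\rho$. Then $D(\theta\Lambda_m(c))$ is bounded, and (i) follows. Assertion (ii) is Corollary~\ref{C31}. Now let $\Omega$ be bounded and $\rho=L_*$.

We first construct $f_-$. By (O) and \eqref{e24}, for $n\ge2$ we can choose $1\le a_n<b_n$, with $a_{n+1}>b_n+1$, such that
$$
(1-1/n)^{-1/2}\ell_{a_n}(b_n,0)-4K\tau(a_n,\infty)>\rho.
$$
Let $\chi:[0,\infty)\to[1/2,1)$ be Lipschitz and nondecreasing, with $\chi=1-1/n$ on $[a_n,b_n]$, and put $f_-:=\chi f$. Apply \eqref{e31} to $f_-$ with $R=\infty$. It shows that a solution with $\|u_0\|_\infty\le a_n$ never reaches $b_n$. Hence all solutions are global and bounded.

To construct $f_+$, set, for large $j$,
$$
\mu_j:=M_{2^j},\qquad\tau_j:=\tau(\mu_{j-1},\mu_{j+1}),\qquad l_j:=\sup_{M\ge\mu_{j-1}}L(M).
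$$
Then $\sum\tau_j<\infty$ and $l_j\to\rho$. Let $\delta_j$ decrease to $0$ so slowly that $\delta_j\ge1/j$ and $\sum\tau_j\delta_j^{-2}<\infty$. Choose a Lipschitz nonincreasing $\chi:[0,\infty)\to[1,2]$, tending to $1$, with $\chi(\mu_{j+1})\ge l_j^2/(\rho-5\delta_j)^2$ for large $j$. Put $f_+:=\chi f$, and mark the quantities associated with $f_+$ by a plus sign.

Since $F\le F^+\le2F$, we have $\mu_{j-1}\le M^+_{2^j}\le\mu_j$. For large $j$ and $M^+_{2^j}\le M\le M^+_{2^{j+1}}$, it follows that
$$
L^+(M)\le\chi(M)^{-1/2}L(M)\le\rho-5\delta_j,\qquad\tau^+(M^+_{2^j},M^+_{2^{j+1}})\le\tau_j.
$$
Take $B(y,\rho)\subset\Omega$. For large $j$, Lemma~\ref{L43} applies to $f_+$ with $c=2^j$, $y'=y$, $r=\rho$ and $\delta=\gamma=\delta_j$. The $j$-th step lasts at most $4\rho2^{-j}+2\rho\tau_j/\delta_j$, and these times are summable. As in the proof of Theorem~\ref{T41}, large initial data lead to blow-up.
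\end{proof}

\begin{proof}[Verification of Example~\ref{Ex}]
Write $d(s):={\rm dist}(s,\mathbb Z)$, and use $\asymp$ for two-sided bounds up to constants for large arguments. We have $f(s)=s^2$ near $0$ and wherever $d(s)\ge s^{2-p}$. Hence (F) holds, $F(s)\asymp s^3$, and $M_c\asymp c^2$. For large integers $n$,
$$
\int_{n-1/2}^{n+1/2}\frac{ds}{s^pd(s)+e^{-s^q}}\asymp n^{q-p},
$$
so (O) is equivalent to $q<p-1$.

For a lower bound on $L$, put $a:=n^p$ and $\varepsilon:=e^{-(n-1)^q}$. For $0\le w\le1$ we have $f(n-w)\le aw+\varepsilon$, and so $2(F(n)-F(n-w))\le a(w+\varepsilon/a)^2$. Thus
\begin{equation}\label{e51}
L(n)\ge a^{-1/2}\log(1+a/\varepsilon)\ge n^{-p/2}(n-1)^q.
\end{equation}

For an upper bound, let $M$ be large, with fractional part $\sigma$. Now put
$$
a:=(M-1)^p,\quad h:=(M-1)^{2-p},\quad\varepsilon:=e^{-M^q},\quad E(w):=2(F(M)-F(M-w)).
$$
On $[M-1,M]$ we have $f\ge\varepsilon$ and $f\ge a\min\{d,h\}$. Let $0<w\le h$. Then $E(w)\ge2\varepsilon w$. Also $E(w)\ge aw^2$ if $(M-w,M)$ contains no integer, and $E(w)\ge a(\sigma^2+(w-\sigma)^2)$ otherwise. So $E(w)\ge aw^2/2$ in all cases and, given $\eta\in(0,1)$, we have $E(w)\ge a(1-\eta)^2w^2$ unless $\sigma<w<\sigma/\eta$. Splitting the integral at $w=\varepsilon/a$, we obtain
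$$
\int_0^h\frac{dw}{\sqrt{E(w)}}\le a^{-1/2}\left(\sqrt2+\frac{\log(a/\varepsilon)}{1-\eta}+\sqrt2\log\frac1\eta\right).
$$
In the same way, each subinterval of $[M-1,M]$ of length $h$ contributes at least $ah^2/2$ to $E$. Hence $E(w)\ge ahw/4=(M-1)^2w/4$ for $h\le w\le1$. For $1\le w\le M$ we have $E(w)\ge M^2w/C$, because $f(s)=s^2$ on at least half of each unit interval in $[M/2,M]$. As $\eta$ is arbitrary,
\begin{equation}\label{e52}
L(M)\le(1+o(1))M^{q-p/2}+CM^{-1/2}\quad\mbox{as }M\to\infty.
\end{equation}

By \eqref{e51} and \eqref{e52}, $L_*$ equals $0$, $1$ or $\infty$ according as $q<p/2$, $q=p/2$ or $q>p/2$. Assertion (3) follows from Corollary~\ref{C1} and the necessity of (O). Furthermore, $\Lambda_m$ is bounded if $q\le p/2$, while $\Lambda_m(c)\asymp c^{2q-p}$ if $q>p/2$. The domain in (2) is convex and has $D(r)\asymp r^{1/\alpha}$; for $\R^N$ the same holds with $\alpha=1$. Thus (C$_1$) is equivalent to $2q-p<\alpha$. Since $p>3$, this inequality implies (O), and Corollary~\ref{C2} gives (1) and (2).
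\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.
\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.
\bibitem{BF} O. Bud\'a\v{c} and M. Fila, Stabilizing effect of diffusion and Dirichlet boundary conditions, J. Math. Sci. Univ. Tokyo 17 (2010), 303--312.
\bibitem{CNO} D. Cruz-Uribe, C. J. Neugebauer and V. Olesen, The one-sided minimal operator and the one-sided reverse H\"older inequality, Studia Math. 116 (1995), 255--270.
\bibitem{DDGR} S. Dumont, L. Dupaigne, O. Goubet and V. R\u{a}dulescu, Back to the Keller--Osserman condition for boundary blow-up solutions, Adv. Nonlinear Stud. 7 (2007), 271--298.
\bibitem{FN} M. Fila and H. Ninomiya, Reaction versus diffusion: blow-up induced and inhibited by diffusivity, Russian Math. Surveys 60 (2005), 1217--1235.
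\bibitem{FNV} M. Fila, H. Ninomiya and J. L. V\'azquez, Dirichlet boundary conditions can prevent blow-up in reaction-diffusion equations and systems, Discrete Contin. Dyn. Syst. 14 (2006), 63--74.
\bibitem{FM} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985), 425--447.
\bibitem{GV} V. A. Galaktionov and J. L. V\'azquez, The problem of blow-up in nonlinear parabolic equations, Discrete Contin. Dyn. Syst. 8 (2002), 399--433.
\bibitem{HR} K. P. Hadeler and F. Rothe, Travelling fronts in nonlinear diffusion equations, J. Math. Biol. 2 (1975), 251--263.
\bibitem{K} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, Comm. Pure Appl. Math. 16 (1963), 305--330.
\bibitem{L} H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$, Arch. Rational Mech. Anal. 51 (1973), 371--386.
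\bibitem{QS} P. Quittner and Ph. Souplet, Superlinear Parabolic Problems: Blow-up, Global Existence and Steady States, 2nd ed., Birkh\"auser, Cham, 2019.
\bibitem{SGKM} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov and A. P. Mikhailov, Blow-up in Quasilinear Parabolic Equations, de Gruyter, Berlin, 1995.
\bibitem{SW} Ph. Souplet and F. B. Weissler, Poincar\'e's inequality and global solutions of a nonlinear parabolic equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 335--371.
\end{thebibliography}
\end{document}
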